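\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand\TTmax{\mathbb{T}_{\max}}
\newcommand\TTclosed{\overline{\mathbb{T}}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathbb{K}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\monomial[1]{\mathsf{M}(#1)}
\newcommand\SetOf[2]{\left\{#1 \;\middle|\; #2\right\}}

\title[Facet complexes by collapsing a simplex]{Facet complexes of monomial tropical polyhedra \\ by collapsing a simplex}
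\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give an elementary proof of the theorem of Loho and Smith that the facet complex of a monomial tropical polyhedron has the homotopy type of a sphere.
  We show that the full simplex on the vertices and rays collapses onto the facet complex without its far face.
  The same collapse recovers the Betti numbers of a monomial ideal from its facet complex.
\end{abstract}

\maketitle

\section{Introduction}

The points that dominate some member of a given finite set form a \emph{monomial tropical polyhedron}.
These sets are the staircases of monomial ideals~\cite{MillerSturmfels:2005} and the dominated regions of multicriteria optimisation~\cite{JoswigLoho:2020}.
Loho and Smith~\cite{LohoSmith:2023} record the incidences between their vertices, rays and facets in the \emph{facet complex}, or equivalently in the \emph{vertex-facet lattice}.
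Develin and Yu~\cite[Conjecture 4.7]{DevelinYu:2007} had asked that tropical face posets have the homology of a sphere.
The main theorem of~\cite[\S 6.2]{LohoSmith:2023} meets this requirement, and we give it a new proof.

\begin{theoremnonum}[{Theorem~\ref{thm:sphere}}]
  Every non-empty monomial tropical polyhedron in $\TTmax^d$ has a facet complex with the homotopy type of the sphere $\mathbb{S}^{d-1}$.
\end{theoremnonum}

No genericity is assumed, and the vertices may have coordinates equal to $-\infty$.
The original proof covers the boundary of a compactification of the polyhedron by tropically convex sets and applies the Nerve Theorem.
We look instead at the \emph{non-faces}.
A set of vertices and rays is a non-face only if some vertex lies strictly below its componentwise maximum.
Adding or removing that vertex does not change the maximum, and so the non-faces can be cancelled in pairs.

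\begin{theoremnonum}[{Synopsis of Section~\ref{sec:facet+complex}}]
  The facet complex arises from a simplex by a sequence of elementary collapses, followed by the attachment of one $(d-1)$-cell, the far face.
\end{theoremnonum}

The proof consists of two short lemmas and takes only definitions from~\cite{LohoSmith:2023}.
From topology, it needs only that the homotopy type is unchanged by an elementary collapse, and by shrinking a contractible subcomplex to a point.
The second lemma also yields the companion result of~\cite[\S 6.2]{LohoSmith:2023} on Betti numbers, in the following explicit form.

\begin{theoremnonum}[{Theorem~\ref{thm:betti}}]
  The bounded faces of the facet complex of a monomial ideal support a free resolution of the ideal.
  Their labels and homology determine all of its multigraded Betti numbers.
\end{theoremnonum}

\smallskip

The complex onto which we collapse has a long history.
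For generic point sets it goes back to Scarf~\cite{Scarf:1973}, whose slack vectors play the role of our rays, and it entered commutative algebra in~\cite{BayerPeevaSturmfels:1998}.
The closest earlier work is that of Olteanu and Welker~\cite{OlteanuWelker:2016}, who define it for arbitrary monomial ideals as the \emph{Buchberger complex}.
They prove by poset topology that it is contractible and supports a resolution, and Madden and McGuire~\cite[\S 6]{MaddenMcGuire:2015} streamline their argument.
Bauer and Isenmann~\cite{BauerIsenmann:2018} show that it is collapsible when there are no ties in any coordinate.

Pairing faces of a simplex that carry the same label is also an established technique, due to Batzies and Welker~\cite{BatziesWelker:2002}.
Doing so for one generator at a time is the pruning scheme of~\cite{AlvarezFernandezGimenez:2020}.
Our contribution is the reduction of the sphere theorem to the Buchberger complex, together with a pairing rule that arrives exactly at this complex and so replaces the poset topology.
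We compare the arguments in Section~\ref{subsec:comparison}.

\section{Monomial tropical polyhedra}

This section recalls the definitions we need from~\cite[\S\S 2, 3, 6]{LohoSmith:2023}.

\subsection{Tropical hypercube}

Fix $d \geq 1$, and put $\TTmax = \RR \cup \{-\infty\}$ and $\TTclosed = \RR \cup \{-\infty, \infty\}$.
For points $p, q$ of the \emph{tropical hypercube} $\TTclosed^d$, we write $p \leq q$ if $p_i \leq q_i$ for all $i \in [d]$, and
\[
p < q \quad \text{if} \quad p_i < q_i \text{ for \emph{all} } i \in [d] \enspace .
\]
The \emph{label} $m_S$ of a finite set $S \subset \TTclosed^d$ is its componentwise maximum, where $m_\emptyset = (-\infty, \dots, -\infty)$.

A finite non-empty set $V \subset \TTmax^d$ generates the \emph{monomial tropical polyhedron}
\[
\monomial{V} = \SetOf{x \in \TTmax^d}{v \leq x \text{ for some } v \in V} \enspace .
\]
We take $V$ to be the set of minimal points of $\monomial{V}$, which are called its \emph{vertices}.
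It also has one \emph{ray} in each coordinate direction.
As in~\cite[\S 4.2]{LohoSmith:2023}, we represent the $i$th ray by the point $\bar e^{(i)} \in \TTclosed^d$ with $\infty$ in position $i$ and $-\infty$ elsewhere.
We write
\[
\cE = \{\bar e^{(1)}, \dots, \bar e^{(d)}\} \quad , \quad \overline{V} = V \cup \cE \enspace .
\]

\subsection{Facet-apices and incidence}

Call a point $a \in \TTclosed^d$ \emph{valid} if no $v \in V$ satisfies $v < a$.
In geometric terms, the tropical halfspace $\SetOf{x \in \TTmax^d}{x \not< a}$ with apex $a$ contains $\monomial{V}$.
Note that any point below a valid point is valid.

\begin{definition} \label{def:apex}
  A \emph{facet-apex} is a valid point $a \in \TTclosed^d$ such that, whenever $a_i \neq \infty$, some $v \in V$ has $v_i = a_i$ and $v_k < a_k$ for all $k \neq i$.
  A vertex $v$ is \emph{incident} with $a$ if $v \leq a$ with equality in at least one coordinate.
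  The $i$th ray is \emph{incident} with $a$ if $a_i = \infty$.
\end{definition}

This covers both the principal and the boundary apices of~\cite{LohoSmith:2023}.
There is one further, formal apex, the \emph{far-apex}, which is incident with all rays and with no vertex.

\begin{definition}
  The \emph{facet complex} $\cF(V)$ consists of the sets $S \subseteq \overline{V}$ whose elements are all incident with one facet-apex, or all incident with the far-apex.
  We call $\cE$ the \emph{far face}.
  The faces containing no ray form the \emph{bounded complex} $\cF_{\mathrm{fin}}(V)$.
\end{definition}

\section{Facet complex} \label{sec:facet+complex}

\subsection{Faces via labels}

The following lemma removes the apices from the problem.
Related statements are derived in~\cite[\S 6]{LohoSmith:2023} with the help of tropical duality; we argue from the definition.

\begin{lemma} \label{lem:faces}
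  The elements of a set $S \subseteq \overline{V}$ are incident with a common facet-apex if and only if $m_S$ is valid.
\end{lemma}
\begin{proof}
  An element $s \in \overline{V}$ is incident with a facet-apex $a$ exactly if $s \leq a$.
  For a ray this is the definition, and for a vertex the validity of $a$ forces equality in some coordinate.
  Hence the claim is that $m_S$ lies below a facet-apex if and only if it is valid.
  The `only if' direction holds as facet-apices are valid.

  Suppose that $m_S$ is valid.
  Let $G$ be the finite set consisting of $\pm\infty$ and all coordinates of vertices, and choose a maximal valid point $a \in G^d$ with $a \geq m_S$.
  If $a_i \neq \infty$, raising $a_i$ to the next element of $G$ destroys validity.
  Thus some $v \in V$ has $v_i \leq a_i$ and $v_k < a_k$ for all $k \neq i$.
  As $a$ is valid we have $v_i = a_i$, and so $a$ is a facet-apex.
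\end{proof}

\subsection{Collapsing the simplex}

For a finite set $U \subset \TTclosed^d$, we consider the simplicial complex
\[
\cB(U) = \SetOf{S \subseteq U}{\text{no } u \in U \text{ satisfies } u < m_S} \enspace ,
\]
which we call the \emph{Buchberger complex} after~\cite{OlteanuWelker:2016}.
Recall that if a non-empty face $T$ of a simplicial complex is properly contained in exactly one face $T'$, then deleting $T$ and $T'$ is an \emph{elementary collapse}.
The remaining complex is a deformation retract of the original one.

\begin{lemma} \label{lem:collapse}
  For every finite non-empty set $U \subset \TTclosed^d$, the full simplex on $U$ collapses onto $\cB(U)$.
  In particular, $\cB(U)$ is contractible.
\end{lemma}
\begin{proof}
  Start with the full simplex.
  For each $u \in U$ in turn, delete all remaining faces $S$ with $u < m_S$.
  This ends with $\cB(U)$, so it suffices to show that the round for $u$ is a sequence of elementary collapses.

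  If $u < m_S$, then $u$ attains no coordinate of $m_S$, and therefore
  \[
  m_{S \setminus \{u\}} = m_S = m_{S \cup \{u\}} \enspace .
  \]
  Whether a face has survived the earlier rounds depends only on its label.
  Hence the faces to be deleted split into pairs $(T, T \cup \{u\})$ with $u \notin T$, where $T \neq \emptyset$ since $u < m_T$.
  Delete these pairs in order of decreasing size.
  When $T$ is reached, any remaining face $R \supseteq T$ has $u < m_R$ and so belongs to a remaining pair.
  The smaller member $R \setminus \{u\}$ of that pair contains $T$, and thus equals $T$ by the choice of order.
  So $R$ is $T$ or $T \cup \{u\}$, and the deletion is an elementary collapse.
\end{proof}

\subsection{Homotopy type}

We now combine the two lemmas.

\begin{theorem} \label{thm:sphere}
  For every non-empty monomial tropical polyhedron $\monomial{V} \subseteq \TTmax^d$, we have $\cF(V) \simeq \mathbb{S}^{d-1}$.
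\end{theorem}
\begin{proof}
  A ray has a coordinate equal to $\infty$, so it is not strictly below any point.
  Thus $\cB = \cB(\overline{V})$ consists of the subsets of $\overline{V}$ with valid label.
  By Lemma~\ref{lem:faces}, the faces of $\cF(V)$ are those of $\cB$ together with the subsets of $\cE$.
  Each proper subset of $\cE$ lies in $\cB$, as its label has a coordinate equal to $-\infty$.
  The set $\cE$ does not, as its label is $(\infty, \dots, \infty)$ and $V \neq \emptyset$.
  Therefore
  \[
  \cF(V) = \cB \sqcup \{\cE\}
  \]
  is obtained from $\cB$ by attaching a single $(d-1)$-cell.
  By Lemma~\ref{lem:collapse}, $\cB$ is contractible.
  Shrinking a contractible subcomplex to a point is a homotopy equivalence~\cite[Proposition 0.17]{Hatcher:2002}, and so $\cF(V) \simeq \cF(V)/\cB \cong \mathbb{S}^{d-1}$.
\end{proof}

\begin{example}
  Let $V$ consist of $u = (0,1)$ and $v = (1,0)$, and abbreviate the rays by $x = \bar e^{(1)}$ and $y = \bar e^{(2)}$.
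  Starting from the tetrahedron $uvxy$, the round for $u$ deletes the pairs
  \[
  (vxy, uvxy) \ , \ (vy, uvy) \ , \ (xy, uxy) \enspace ,
  \]
  and the round for $v$ deletes $(ux, uvx)$.
  What remains is the path with edges $uy$, $uv$, $vx$, which belong to the facet-apices $(0,\infty)$, $(1,1)$, $(\infty,0)$.
  The far face $xy$ closes this path to a circle.
\end{example}

The theorem passes to the vertex-facet lattice in the usual way.
For each apex, including the far-apex, take the set of all elements of $\overline{V}$ incident with it.
The intersections of such sets, including the empty intersection $\overline{V}$, are called \emph{closed}.
Ordered by inclusion, they form the \emph{vertex-facet lattice}.

\begin{corollary}
  The order complex of the vertex-facet lattice, with its least and greatest elements removed, is homotopy equivalent to $\mathbb{S}^{d-1}$.
\end{corollary}
\begin{proof}
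  By Theorem~\ref{thm:sphere}, $\cF(V)$ is not a cone.
  Hence $\overline{V}$ is not a face and the least closed set is empty, so the poset in question consists of the non-empty closed faces.
  Let $P$ be the poset of all non-empty faces, whose order complex is the barycentric subdivision of $\cF(V)$.
  Any order-preserving map $f \colon P \to P$ with $f(S) \supseteq S$ for all $S$ induces a homotopy equivalence between $P$ and $f(P)$, see~\cite[Corollary 10.12]{Bjoerner:1995}.
  Apply this to the map sending a face to the smallest closed set containing it.
\end{proof}

\section{Monomial ideals}

Let $\KK$ be a field and $I \subset \KK[x_1, \dots, x_d]$ a non-zero proper monomial ideal.
Let $U \subset \ZZ_{\geq 0}^d$ be the set of exponents of its minimal generators.
The polyhedron associated with $I$ in~\cite[\S 5.1]{LohoSmith:2023} is $\monomial{V_I}$, where $V_I$ arises from $U$ by replacing each entry $0$ with $-\infty$.
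This replacement preserves all comparisons between coordinates.
We may therefore identify $V_I$ with $U$, and label each non-empty bounded face by the exponent of the least common multiple of its generators.

For a simplicial complex $X$ with vertex set $U$ and $b \in \ZZ_{\geq 0}^d$, put
\[
X_{\leq b} = \SetOf{S \in X}{m_S \leq b} \quad , \quad X_{\prec b} = \SetOf{S \in X_{\leq b}}{m_S \neq b} \enspace .
\]
We use the standard criterion for cellular resolutions, due to Bayer and Sturmfels.

\begin{proposition}[{\cite{BayerSturmfels:1998}, \cite[Proposition 4.5, Theorem 4.7]{MillerSturmfels:2005}}] \label{prop:criterion}
  Suppose that every $X_{\leq b}$ is acyclic over $\KK$ or has no vertices.
  Then $X$ supports a free resolution of $I$, and
  \begin{equation} \label{eq:betti}
  \beta_{i,b}(I) = \dim_{\KK} \tilde{H}_{i-1}(X_{\prec b}; \KK) \qquad \text{for all } i \geq 1 \text{ and } b \in \ZZ_{\geq 0}^d \enspace .
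  \end{equation}
\end{proposition}

The remaining Betti numbers $\beta_{0,b}(I)$ just record the labels of the vertices.

\begin{theorem} \label{thm:betti}
  The bounded complex $X = \cF_{\mathrm{fin}}(V_I)$ supports a free resolution of $I$, and it determines the Betti numbers of $I$ by~\eqref{eq:betti}.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:faces} we have $X = \cB(U)$, and every element of the antichain $U$ is a vertex of this complex.
  If $u < m_S \leq b$ then $u \leq b$, and so
  \[
  X_{\leq b} = \cB\left(\SetOf{u \in U}{u \leq b}\right) \enspace .
  \]
  By Lemma~\ref{lem:collapse}, this complex is contractible or has no vertices.
  Hence Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{remark}
  The passage to the generators below $b$ is taken from~\cite{OlteanuWelker:2016}.
  Zero exponents are treated differently there, so that $\cB(U)$ is their Buchberger complex of the ideal $x_1 \cdots x_d \cdot I$.
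  Up to a shift of degrees, the resolution in Theorem~\ref{thm:betti} is thus the Buchberger resolution of that ideal.
\end{remark}

\section{Conclusion}

\subsection{Comparison with earlier arguments} \label{subsec:comparison}

The only earlier proof of Theorem~\ref{thm:sphere} that we know of is the one in~\cite{LohoSmith:2023}.
It uses the duality theorem of~\cite{JoswigLoho:2020} to cover the boundary of the closed polyhedron, and tropical convexity to show that the non-empty intersections in this cover are contractible.
It then applies the Nerve Theorem for compact sets, identifies the nerve with $\cF(V)$, and projects the boundary onto a sphere.
Of these steps, only the identification of the faces has a counterpart here, namely Lemma~\ref{lem:faces}.

Once that lemma is available, one could also obtain contractibility by the method of~\cite{OlteanuWelker:2016,MaddenMcGuire:2015}, which is stated for antichains.
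It shares with ours the idea of exploiting a generator strictly below a label.
There, this generator defines a closure operator that contracts an interval of the LCM-lattice.
The Quillen Fibre Lemma then removes the corresponding lattice elements, and the Crosscut Theorem leads back to the simplicial complex.
Lemma~\ref{lem:collapse} needs neither the lattice nor any of these three tools, and it gives an explicit collapse.

The argument of~\cite{BauerIsenmann:2018} is stated for $d$ linear orders, and reaches the stronger conclusion that the complex itself collapses to a point.
It pairs faces \emph{inside} the complex by induction on $d$, selects the partner of each face by a minimisation, and verifies that the partner is a face and that the matching is acyclic.
Our pairs lie \emph{outside} the complex and preserve labels.
This is why ties and infinite coordinates need no attention, and why the rounds may be taken in any order.

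\subsection{Further questions}

Every tropical polyhedron in $\TTmax^d$ is an intersection of $d+1$ monomial ones, taken in different directions~\cite[\S 7]{LohoSmith:2023}.
Our pairing uses only one of these directions.

\begin{question}
  Can the collapses for the $d+1$ directions be combined to determine the homotopy type of a facet complex for general tropical polyhedra?
\end{question}

\begin{thebibliography}{10}

\bibitem{AlvarezFernandezGimenez:2020}
Josep \`Alvarez Montaner, Oscar Fern\'andez-Ramos, and Philippe Gimenez, \emph{Pruned cellular free resolutions of monomial ideals}, J. Algebra \textbf{541} (2020), 126--145, arXiv:1701.01134.

\bibitem{BatziesWelker:2002}
Ekkehard Batzies and Volkmar Welker, \emph{Discrete Morse theory for cellular resolutions}, J. Reine Angew. Math. \textbf{543} (2002), 147--168.

\bibitem{BauerIsenmann:2018}
Balthazar Bauer and Lucas Isenmann, \emph{Discrete Morse theory for the collapsibility of supremum sections}, 2018, arXiv:1803.09577.

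\bibitem{BayerPeevaSturmfels:1998}
Dave Bayer, Irena Peeva, and Bernd Sturmfels, \emph{Monomial resolutions}, Math. Res. Lett. \textbf{5} (1998), no.~1-2, 31--46.

\bibitem{BayerSturmfels:1998}
Dave Bayer and Bernd Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{Bjoerner:1995}
Anders Bj\"orner, \emph{Topological methods}, Handbook of combinatorics, Elsevier, Amsterdam, 1995, pp.~1819--1872.

\bibitem{DevelinYu:2007}
Mike Develin and Josephine Yu, \emph{Tropical polytopes and cellular resolutions}, Experiment. Math. \textbf{16} (2007), no.~3, 277--291.

\bibitem{Hatcher:2002}
Allen Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{JoswigLoho:2020}
Michael Joswig and Georg Loho, \emph{Monomial tropical cones for multicriteria optimization}, SIAM J. Discrete Math. \textbf{34} (2020), no.~2, 1172--1191.

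\bibitem{LohoSmith:2023}
Georg Loho and Ben Smith, \emph{Face posets of tropical polyhedra and monomial ideals}, Electron. J. Combin. \textbf{30} (2023), no.~4, P4.11, arXiv:1909.01236.

\bibitem{MaddenMcGuire:2015}
James~J. Madden and Trevor McGuire, \emph{Neighbors, generic sets and Scarf-Buchberger hypersurfaces}, 2015, arXiv:1511.08224.

\bibitem{MillerSturmfels:2005}
Ezra Miller and Bernd Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics, vol. 227, Springer-Verlag, New York, 2005.

\bibitem{OlteanuWelker:2016}
Anda Olteanu and Volkmar Welker, \emph{The Buchberger resolution}, J. Commut. Algebra \textbf{8} (2016), no.~4, 571--587, arXiv:1409.2041.

\bibitem{Scarf:1973}
Herbert Scarf, \emph{The computation of economic equilibria}, with the collaboration of Terje Hansen, Yale University Press, New Haven, 1973.

\end{thebibliography}

\end{document}
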